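\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{Pfister neighbors of codimension at most fifteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two stably birational quadrics of the same dimension
are birational if one of them is given by a Pfister neighbor of
codimension at most $15$. This settles the quadratic Zariski
problem and Totaro's ruledness conjecture for all Pfister
neighbors of dimension at most $32$. We also prove that
half-neighbors of dimension $16$ define birational quadrics.
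\end{abstract}

\maketitle

\section{Introduction.}
\label{section:introduction}

A smooth quadric with a rational point is rational, so the
birational geometry of quadrics is concerned with the anisotropic
ones. Their stable birational classification has a simple
description: two quadrics are stably birational if and only if
each of them has a point over the function field of the other.
Much less is known about birational equivalence itself. Throughout
the paper, $k$ is a field of characteristic different from $2$,
all quadratic forms are non-degenerate, and $X_{q}$ denotes the
projective quadric of a form $q$ with $\dim(q)\ge 3$.

The quadratic Zariski problem asks whether stably birational
quadrics of the same dimension are birational (see \cite{Oh96}). A
related conjecture of Totaro predicts that an anisotropic quadric
$X_{q}$ is ruled\footnote{A variety is ruled if it is birational
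over $k$ to $Y\times\mathbb{P}^{1}$ for some variety $Y$.} if and
only if $i_{1}(q)\ge 2$, where $i_{1}(q)$ is the Witt index of $q$
over $k(X_{q})$ (see \cite{To07}, \cite{To09}). The necessity of
this condition follows from \cite{Ka00}. Both questions thus ask
for constructions of birational maps, and the basic test case is
the following class of forms.

\begin{definition}
\label{definition:neighbor} An $n$-fold Pfister form is a form
$\langle 1,a_{1}\rangle\otimes\cdots\otimes\langle
1,a_{n}\rangle$. A form $q$ is a neighbor of an $n$-fold Pfister
form $\varphi$ if it is similar to a subform of $\varphi$ and
$\dim(q)>2^{n-1}$. The codimension of $q$ is $2^{n}-\dim(q)$.
\end{definition}

All neighbors of $\varphi$ define stably birational quadrics, and
the equality $i_{1}(q)=\dim(q)-2^{n-1}$ holds when $q$ is
anisotropic (see \cite{Kn77}, \cite{La05}).

\begin{remark}
\label{remark:known} A neighbor is called special if it is similar
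to $\pi\perp a\pi'$, where $\pi'$ is a subform of a Pfister form
$\pi$. Ahmad and Ohm proved in \cite{AhOh95} that special
neighbors of $\varphi$ of the same dimension define birational
quadrics. Further birational maps were found by Roussey
\cite{Ro05} and by Totaro \cite{To09}, whose constructions apply
to Pfister neighbors, to neighbors of multiples of a Pfister form,
and to half-neighbors. To the best of our knowledge, these results
do not cover arbitrary neighbors of codimension $8,\ldots,15$, and
in particular arbitrary neighbors of dimension $17,\ldots,24$.
\end{remark}

Our main result concerns subforms of an arbitrary multiple of a
Pfister form.

\begin{theorem}
\label{theorem:main} Let $\pi$ be a Pfister form of dimension
$m\in\{2,4,8,16\}$, and let $q$ be a subform of codimension $c<m$
in the form
$$
\varphi=\pi\otimes\langle b_{0},\ldots,b_{s}\rangle,
$$
where $s\ge 1$. Then $X_{q}$ is birational to
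$B\times\mathbb{P}^{m-c-1}$, where $B\subset\mathbb{A}^{sm}$ is
the affine quadric
$$
b_{0}+b_{1}\pi(z_{1})+\cdots+b_{s}\pi(z_{s})=0.
$$
In particular, the birational type of $X_{q}$ depends only on
$\varphi$ and $c$.
\end{theorem}

\begin{corollary}
\label{corollary:Zariski} Let $q$ be a Pfister neighbor of
codimension at most $15$, for instance any Pfister neighbor of
dimension at most $32$. Then every smooth quadric that is stably
birational to $X_{q}$ and has the same dimension is birational to
$X_{q}$.
\end{corollary}

\begin{corollary}
\label{corollary:ruled} Let $q$ be an anisotropic Pfister neighbor
of dimension at most $32$. Then $X_{q}$ is birational to the
product of a quadric and $\mathbb{P}^{i_{1}(q)-1}$. In particular,
the ruledness conjecture holds for $X_{q}$.
\end{corollary}

\begin{example}
\label{example:Laurent} Let
$k=\mathbb{C}((t_{1}))\cdots((t_{5}))$. For a subset
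$I\subset\mathbb{F}_{2}^{5}$, consider the diagonal form $q_{I}$
whose coefficients are the monomials $t_{1}^{i_{1}}\cdots
t_{5}^{i_{5}}$ with $(i_{1},\ldots,i_{5})\in I$. By Springer's
theorem on complete discretely valued fields (see Chapter VI of
\cite{La05}), the form $q_{I}$ is anisotropic, and $q_{I}$ is
similar to $q_{J}$ if and only if $J$ is a translate of $I$.
Translations act freely on the subsets of odd cardinality. So the
subsets with $17$ elements give
$$
\frac{1}{32}\binom{32}{17}=17678835
$$
pairwise non-isomorphic anisotropic quadrics in $\mathbb{P}^{16}$.
Only $31$ of them come from special neighbors, namely those for
which $I$ contains an affine hyperplane. All of them are
birational to each other by Theorem~\ref{theorem:main}.
\end{example}

The inequality $c<m$ in Theorem~\ref{theorem:main} is sharp.

\begin{example}
\label{example:sharp} In the notation of
Example~\ref{example:Laurent}, let $I$ be a linear hyperplane, and
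let $J$ be a subset with $16$ elements that is not a translate of
$I$. Then $q_{I}$ is a Pfister form of dimension $16$, and both
$q_{I}$ and $q_{J}$ have codimension $16$ in a multiple of
$q_{I}$. If their quadrics were stably birational, then $q_{J}$
would be similar to $q_{I}$ by Theorem~\ref{theorem:subform},
which is not the case.
\end{example}

However, something survives for $c=m$. Two forms of the same
dimension are called half-neighbors if, after rescaling each of
them, their orthogonal sum is a Pfister form (see \cite{To09}).

\begin{theorem}
\label{theorem:second} Let $q_{0}$ and $q_{1}$ be half-neighbors
of dimension $4$, $8$ or $16$. Then the quadrics $X_{q_{0}}$ and
$X_{q_{1}}$ are birational.
\end{theorem}

Both theorems come from a rational fibration of $X_{\varphi}$
whose fibers are linear spaces of dimension $m-1$. For $m\le 8$ it
is a Hopf fibration, defined by multiplication in a composition
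algebra. For $m=16$ no bilinear multiplication exists, by the
theorem of Hurwitz. Pfister's multiplication (see \cite{Pf65}) is
linear in one factor and rational in the other, but we also need
it to be birational in the other factor. The multiplication that
we use is a version, for arbitrary fields and coefficients, of the
product of the ``$16$-ons'' of J.~H.~Conway and W.~D.~Smith (see
\cite{CoSm03}, \cite{Sm04}). Its division properties over the real
numbers are studied in \cite{Sm04}. We claim no novelty for the
product itself, and we prove the properties that we need in
Lemma~\ref{lemma:multiplication}.

\begin{remark}
\label{remark:open} We do not solve the quadratic Zariski problem
in general, and not even for all Pfister neighbors. The bound
$m\le 16$ is used only in Lemma~\ref{lemma:multiplication}. If
that lemma holds for every Pfister form, then all the results
above hold without bounds on dimension or codimension. We do not
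know whether it holds for $m=32$.
\end{remark}

\section{Preliminary results.}
\label{section:preliminaries}

We first recall four classical results, and then construct the
multiplication and the fibration. We write $\bar{k}$ for an
algebraic closure of $k$.

\begin{theorem}
\label{theorem:composition} Every Pfister form $N$ of dimension
$2$, $4$ or $8$ is the norm form of a composition algebra $C$. Let
$x\mapsto\bar{x}$ be the conjugation of $C$, and let $(\ ,\ )$ be
the symmetric bilinear form such that $(x,x)=N(x)$. Then
$N(\bar{x})=N(x)$ and
$$
N(xy)=N(x)N(y),\quad \bar{x}(xy)=N(x)y=(yx)\bar{x},\quad
(xy,w)=(y,\bar{x}w).
$$
\end{theorem}

\begin{proof}
See Chapter 1 of \cite{SpVe00}.
\end{proof}

\begin{theorem}
\label{theorem:subform} Let $\varphi$ be an anisotropic Pfister
form that becomes isotropic over $k(X_{q})$. Then $q$ is similar
to a subform of $\varphi$.
\end{theorem}

\begin{proof}
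An isotropic Pfister form is hyperbolic, so this is a case of the
Cassels--Pfister subform theorem. See Chapter X of \cite{La05}.
\end{proof}

\begin{theorem}
\label{theorem:Witt} Every linear isomorphism between two totally
isotropic subspaces of a quadratic space extends to an isometry of
the whole space.
\end{theorem}

\begin{proof}
This is a case of Witt's extension theorem. See \S 8 of
\cite{EKM08}.
\end{proof}

\begin{theorem}
\label{theorem:density} Suppose that $k$ is infinite. Let $G$ be
the orthogonal group of a quadratic form. Then $G(k)$ is Zariski
dense in $G$.
\end{theorem}

\begin{proof}
The identity component is rational by the Cayley transform. The
other component is its translate by a reflection defined over $k$.
\end{proof}

\begin{lemma}
\label{lemma:multiplication} Let $\pi$ be a Pfister form on a
space $V$ of dimension $m\in\{2,4,8,16\}$. Then there are
non-empty open cones $V^{\circ}\subset V$ and $\Omega\subset
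V\times(V\setminus 0)$, morphisms
$$
T:V^{\circ}\to\mathrm{End}(V),\qquad D:\Omega\to V,
$$
and a vector $e\in V$, all defined over $k$, with the following
properties:
\begin{enumerate}
\item[(a)] $\pi(T_{z}y)=\pi(z)\pi(y)$ for all $z\in V^{\circ}$
and $y\in V$;
\item[(b)] $D(tx,ty)=D(x,y)$ for all $(x,y)\in\Omega$ and $t\ne 0$;
\item[(c)] $D(T_{z}y,y)=z$ whenever $(T_{z}y,y)\in\Omega$;
\item[(d)] $(T_{z}e,e)\in\Omega$ for all $z\in V^{\circ}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $m\le 8$. Then $V$ is a composition algebra, and we
can put $V^{\circ}=V$, $T_{z}y=zy$, $e=1$, $\Omega=\{\pi(y)\ne
0\}$ and $D(x,y)=x\bar{y}/\pi(y)$.

Suppose that $m=16$. Then $V=C\oplus C$ for an octonion algebra
$C$ with norm $N$, and $\pi(a,c)=N(a)+\beta N(c)$ for some
$\beta\in k^{*}$. Put $V^{\circ}=\{N(c)\ne 0\}$. For $z=(a,c)\in
V^{\circ}$ and $y=(y_{1},y_{2})$, put $w=\bar{c}y_{2}$ and define
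$T_{z}y=(x_{1},x_{2})$ by
$$
x_{1}=ay_{1}-\beta w,\qquad
x_{2}=cy_{1}+\frac{c(\bar{a}w)}{N(c)}.
$$
These expressions are linear in $y$. By
Theorem~\ref{theorem:composition}, we have
\begin{equation}
\label{equation:second-component}
\bar{c}x_{2}=N(c)y_{1}+\bar{a}w.
\end{equation}
Taking norms and using $N(w)=N(c)N(y_{2})$, we get
\begin{align*}
N(x_{1})&=N(a)N(y_{1})-2\beta(ay_{1},w)+\beta^{2}N(c)N(y_{2}),\\
N(x_{2})&=N(c)N(y_{1})+2(ay_{1},w)+N(a)N(y_{2}).
\end{align*}
Hence $N(x_{1})+\beta N(x_{2})=\pi(z)\pi(y)$, which is (a).

The definition of $x_{1}$ and the equality
\eqref{equation:second-component} give
\begin{equation}
\label{equation:linear-system}
ay_{1}-\beta\bar{c}y_{2}=x_{1},\qquad
\bar{a}x_{1}+\beta\bar{c}x_{2}=\pi(z)y_{1}.
\end{equation}
The left hand sides are linear in $z$. The only non-linear term is
$\pi(z)$, and it is determined by $x$ and $y$ because of (a). So,
for arbitrary $x$ and $y$ in $V$, define an endomorphism
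$\Lambda_{x,y}$ of the space $V$ by
$$
\Lambda_{x,y}(u,v)=\big(uy_{1}-\beta\bar{v}y_{2},\
\bar{u}x_{1}+\beta\bar{v}x_{2}\big).
$$
Put $\Omega=\{\pi(y)\det(\Lambda_{x,y})\ne 0\}$ and
$$
D(x,y)=\Lambda_{x,y}^{-1}\Big(x_{1},\
\frac{\pi(x)}{\pi(y)}\,y_{1}\Big).
$$
Then (b) holds because $\Lambda_{tx,ty}=t\Lambda_{x,y}$, and (c)
follows from (a) and \eqref{equation:linear-system}.

Finally, put $e=(1,0)$. Then $\pi(e)=1$, $T_{z}e=z$ and
$$
\Lambda_{z,e}(u,v)=(u,\ \bar{u}a+\beta\bar{v}c).
$$
Right multiplication by $c$ is invertible when $N(c)\ne 0$. Hence
$\Lambda_{z,e}$ is invertible, which is (d).
\end{proof}

Let $\pi$, $\varphi$ and $B$ be as in Theorem~\ref{theorem:main}.
The form $\varphi$ is defined on the space $E=V^{s+1}$, and the
quadric $X_{\varphi}$ is given by
$$
b_{0}\pi(y)+b_{1}\pi(x_{1})+\cdots+b_{s}\pi(x_{s})=0,
$$
where now $y,x_{1},\ldots,x_{s}$ are vectors of $V$. The quadrics
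$B$ and $X_{\varphi}$ are smooth and geometrically irreducible.
Put $B^{\circ}=B\cap(V^{\circ})^{s}$. This set is not empty,
because a general $\bar{k}$-point of the cone $(V^{\circ})^{s}$
has a scalar multiple in $B$. For a point
$z=(z_{1},\ldots,z_{s})$ of $B^{\circ}$, put
$$
L_{z}=\big\{(y,T_{z_{1}}y,\ldots,T_{z_{s}}y)\ :\ y\in
V\big\}\subset E.
$$
This subspace has dimension $m$, and it is totally isotropic by
Lemma~\ref{lemma:multiplication}(a).

\begin{proposition}
\label{proposition:fibration} The morphism
$$
\Phi:B^{\circ}\times\mathbb{P}(V)\to X_{\varphi},\qquad
(z,[y])\mapsto[y:T_{z_{1}}y:\cdots:T_{z_{s}}y],
$$
is birational.
\end{proposition}

\begin{proof}
Let $X^{\circ}\subset X_{\varphi}$ be the open subset where
$(x_{i},y)\in\Omega$ for every $i$. By
Lemma~\ref{lemma:multiplication}(b), the formula
$$
\Psi([y:x_{1}:\cdots:x_{s}])=
\big(D(x_{1},y),\ldots,D(x_{s},y),[y]\big)
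$$
defines a morphism $\Psi:X^{\circ}\to V^{s}\times\mathbb{P}(V)$.
The open set $\Phi^{-1}(X^{\circ})$ is not empty by
Lemma~\ref{lemma:multiplication}(d), and $\Psi\circ\Phi$ is the
identity on it by Lemma~\ref{lemma:multiplication}(c). Thus $\Phi$
is birational onto its image. On the other hand,
$$
\dim(B^{\circ}\times\mathbb{P}(V))=(sm-1)+(m-1)=\dim(X_{\varphi}),
$$
so the image is dense.
\end{proof}

Fix a non-empty open subset $U\subset X_{\varphi}$, defined over
$k$, such that $\Phi^{-1}(U)\to U$ is an isomorphism. Let
$\rho:U\to B^{\circ}$ be the composition of its inverse with the
first projection.

\begin{corollary}
\label{corollary:unique} For every geometric point $p$ of $U$, the
point $z=\rho(p)$ is the only point of $B^{\circ}$ such that
$p\in\mathbb{P}(L_{z})$.
\end{corollary}

\section{The proof of Theorem~\ref{theorem:main}.}
\label{section:proof-of-main-result}

Let $W\subset E$ be a subspace of codimension $c<m$ such that
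$\varphi\vert_{W}\cong q$. Then $\dim(W)\ge m+1\ge 3$, so the
quadric $X_{q}=X_{\varphi}\cap\mathbb{P}(W)$ is geometrically
irreducible. Over a finite field every smooth quadric of positive
dimension has a point and is therefore rational. Thus we may
assume that $k$ is infinite.

The subspace $W$ may be in special position with respect to the
fibration $\rho$. We move it by the orthogonal group $G$ of the
form $\varphi$, which does not change the form $q$.

\begin{lemma}
\label{lemma:transversal} Over $\bar{k}$, there is a totally
isotropic subspace $L\subset E$ of dimension $m$ such that
$L+W=E$.
\end{lemma}

\begin{proof}
We work over $\bar{k}$. Since $\dim(W)>c$, we can write
$W=W'\perp W''$ with $\dim(W')=c$. The space $W^{\perp}$ is
non-degenerate of dimension $c$. Hence there is a linear
isomorphism $\gamma:W^{\perp}\to W'$ such that
$\varphi(\gamma(v))=-\varphi(v)$. Moreover,
$$
\dim(W'')=(s+1)m-2c\ge 2(m-c),
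$$
so $W''$ contains a totally isotropic subspace $L''$ of dimension
$m-c$. We can take $L=L''\oplus\{v+\gamma(v):v\in W^{\perp}\}$.
\end{proof}

\begin{lemma}
\label{lemma:general-position} There are $g\in G(k)$ and $p\in
X_{q}(\bar{k})$ such that $gp\in U$ and $L_{\rho(gp)}+gW=E$.
\end{lemma}

\begin{proof}
The pairs $(g,p)$ that satisfy these two conditions form an open
subset $\Sigma\subset G\times X_{q}$. Its image in $G$ is open,
because the projection is flat. By Theorem~\ref{theorem:density},
it is enough to show that $\Sigma(\bar{k})$ is not empty.

Let $L$ be a subspace given by Lemma~\ref{lemma:transversal}. Then
$\dim(L\cap W)=m-c\ge 1$. Take a point $p\in\mathbb{P}(L\cap
W)\subset X_{q}$ and a point $u\in U(\bar{k})$. There is a linear
isomorphism $L\to L_{\rho(u)}$ that sends $p$ to $u$. It extends
to an element $g\in G(\bar{k})$ by Theorem~\ref{theorem:Witt}.
Then $gp=u$ and
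$$
L_{\rho(u)}+gW=g(L+W)=E,
$$
which means that $(g,p)\in\Sigma$.
\end{proof}

Replacing $W$ by $gW$, we may assume that $g$ is the identity in
Lemma~\ref{lemma:general-position}. Let $B'\subset B^{\circ}$ be
the open subset of points $z$ such that $L_{z}+W=E$.

\begin{lemma}
\label{lemma:bundle} The quadric $X_{q}$ is birational to
$B'\times\mathbb{P}^{m-c-1}$.
\end{lemma}

\begin{proof}
The maps $V\cong L_{z}\to E/W$ give a surjection of vector bundles
$$
V\otimes\mathcal{O}_{B'}\to(E/W)\otimes\mathcal{O}_{B'}.
$$
Its kernel is a vector bundle of rank $m-c$. Let $P\subset
B'\times\mathbb{P}(V)$ be the bundle of lines in this kernel. Then
$P$ is birational to $B'\times\mathbb{P}^{m-c-1}$, and $P$ is the
scheme-theoretic preimage of $X_{q}$ in $B'\times\mathbb{P}(V)$.
Hence $\Phi$ induces an isomorphism
$$
P\cap\Phi^{-1}(U)\cong X_{q}\cap\rho^{-1}(B').
$$
The right hand side is not empty by
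Lemma~\ref{lemma:general-position}. So the two sides are dense
open subsets of the irreducible varieties $P$ and $X_{q}$.
\end{proof}

Since $B'$ is a dense open subset of $B$,
Theorem~\ref{theorem:main} follows.

\begin{proof}[Proof of Corollaries~\ref{corollary:Zariski} and
\ref{corollary:ruled}] Let $q$ be a neighbor of an $n$-fold
Pfister form $\varphi$, of codimension $c\le 15$. Then $n\ge 2$,
because $\dim(q)\ge 3$. Put $m=\min(2^{n-1},16)$. Then $c<m$, and
$\varphi$ is the product of a Pfister form of dimension $m$ and a
form of dimension at least $2$. So Theorem~\ref{theorem:main}
applies to all subforms of $\varphi$ of codimension $c$.

Let $X_{q'}$ be stably birational to $X_{q}$, and suppose that
$\dim(q')=\dim(q)$. Having a rational point over a given extension
of $k$ is a stable birational invariant of smooth projective
varieties. Hence, if $q$ is isotropic, then both quadrics are
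rational. Suppose that $q$ is anisotropic. Then $\varphi$ is
anisotropic, since otherwise it would be hyperbolic and all its
neighbors would be isotropic. The form $q$ is isotropic over
$k(X_{q'})$, and so is $\varphi$. By
Theorem~\ref{theorem:subform}, the form $q'$ is similar to a
subform of $\varphi$. Therefore $X_{q}$ and $X_{q'}$ are
birational by Theorem~\ref{theorem:main}.

Now let $q$ be any neighbor with $\dim(q)\le 32$. Then $n\le 5$,
so that $m=2^{n-1}$ and $c\le 15$. If $q$ is anisotropic, then
$m-c=\dim(q)-2^{n-1}=i_{1}(q)$. Hence $X_{q}$ is birational to
$B\times\mathbb{P}^{i_{1}(q)-1}$.
\end{proof}

\section{The proof of Theorem~\ref{theorem:second}.}
\label{section:proof-of-second-result}

We may again assume that $k$ is infinite. After rescaling the
forms $q_{0}$ and $q_{1}$, we have
$$
q_{0}\perp q_{1}\cong\varphi=\pi\otimes\langle 1,b_{1}\rangle,
$$
where $\pi$ is a Pfister form of dimension $m\in\{4,8,16\}$. We
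use the notation of Section~\ref{section:preliminaries} with
$s=1$, and we denote by $G$ the orthogonal group of $\varphi$.
Then $E=W_{0}\perp W_{1}$, where $\varphi\vert_{W_{i}}\cong
q_{i}$. Moreover, $L_{z}^{\perp}=L_{z}$ for every $z\in
B^{\circ}$, because $\dim(E)=2m$.

\begin{lemma}
\label{lemma:symmetry} The equality $\dim(L_{z}\cap
gW_{0})=\dim(L_{z}\cap gW_{1})$ holds for all $z\in B^{\circ}$ and
$g\in G$.
\end{lemma}

\begin{proof}
The subspace $L_{z}\cap gW_{1}$ is the orthogonal complement of
$L_{z}+gW_{0}$, and the latter has dimension $2m-\dim(L_{z}\cap
gW_{0})$.
\end{proof}

\begin{lemma}
\label{lemma:general-position-II} There are $g\in G(k)$ and $z\in
B^{\circ}(\bar{k})$ such that $\mathbb{P}(L_{z}\cap gW_{0})$ and
$\mathbb{P}(L_{z}\cap gW_{1})$ are single points, and both of them
lie in $U$.
\end{lemma}

\begin{proof}
Consider the pairs $(g,p)\in G\times X_{q_{0}}$ such that $gp\in
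U$. For each of them, the space $L_{\rho(gp)}\cap gW_{1}$ is
non-zero by Lemma~\ref{lemma:symmetry}. Hence the pairs for which
this space is one-dimensional form an open subset, and
$$
(g,p)\mapsto\mathbb{P}(L_{\rho(gp)}\cap gW_{1})
$$
is a morphism from this subset to $X_{\varphi}$. Let $\Sigma$ be
the preimage of $U$. As in the proof of
Lemma~\ref{lemma:general-position}, it is enough to show that
$\Sigma(\bar{k})$ is not empty.

We work over $\bar{k}$. Write $W_{i}=H_{i}\perp W_{i}'$, where
$H_{i}$ is a hyperbolic plane, and take an isotropic line
$\ell_{i}\subset H_{i}$. Take a linear isomorphism
$\gamma:W_{0}'\to W_{1}'$ such that
$\varphi(\gamma(v))=-\varphi(v)$. Then
$$
L=\ell_{0}\oplus\ell_{1}\oplus\{v+\gamma(v):v\in W_{0}'\}
$$
is a totally isotropic subspace of dimension $m$, and $L\cap
W_{i}=\ell_{i}$.

Take a point $z\in\rho(U)$. The set $\mathbb{P}(L_{z})\cap U$ is
open in $\mathbb{P}(L_{z})$ and not empty, so it contains two
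distinct points $u_{0}$ and $u_{1}$. By
Theorem~\ref{theorem:Witt}, there is $g\in G(\bar{k})$ such that
$gL=L_{z}$ and $g[\ell_{i}]=u_{i}$ for $i=0,1$. Then
$(g,[\ell_{0}])\in\Sigma$.
\end{proof}

Replacing $W_{i}$ by $gW_{i}$, we may assume that $g$ is the
identity in Lemma~\ref{lemma:general-position-II}. For $i=0,1$,
let $U_{i}\subset X_{q_{i}}\cap U$ be the set of points $p$ such
that
$$
\alpha_{i}(p)=\mathbb{P}(L_{\rho(p)}\cap W_{1-i})
$$
is a single point that lies in $U$. As above, the set $U_{i}$ is
open in $X_{q_{i}}$, and $\alpha_{i}:U_{i}\to X_{q_{1-i}}$ is a
morphism defined over $k$. Both sets $U_{0}$ and $U_{1}$ are
non-empty by Lemma~\ref{lemma:general-position-II}.

\begin{lemma}
\label{lemma:inverse} The morphisms $\alpha_{0}$ and $\alpha_{1}$
are mutually inverse isomorphisms between $U_{0}$ and $U_{1}$.
\end{lemma}

\begin{proof}
Take a geometric point $p$ of $U_{i}$, and put $z=\rho(p)$. The
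point $\alpha_{i}(p)$ lies in $\mathbb{P}(L_{z})\cap U$. Hence
$\rho(\alpha_{i}(p))=z$ by Corollary~\ref{corollary:unique}. The
space $L_{z}\cap W_{i}$ is one-dimensional by
Lemma~\ref{lemma:symmetry}, so its projectivization is the point
$p$. Thus $\alpha_{i}(p)\in U_{1-i}$ and
$\alpha_{1-i}(\alpha_{i}(p))=p$. Since $U_{i}$ is smooth, the
morphism $\alpha_{1-i}\circ\alpha_{i}$ is the identity.
\end{proof}

The quadrics $X_{q_{0}}$ and $X_{q_{1}}$ are irreducible, so
Theorem~\ref{theorem:second} follows.

\end{document}
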